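\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Two short proofs on tropical vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Allermann's paper \cite{A09}, using none of its lemmas. First we show that Chern classes do not depend on the bounded rational section used to compute them. The proof joins two sections $s,t$ by the pencil $\max(s,t+z)$ and needs no universal covering, splitting theorem or infinite cycles. Next we classify the vector bundles on an elliptic curve by following a single fibre coordinate around the curve. A last section, on which the others do not rely, shows that the first theorem also holds for the older and finer rational equivalence of \cite{AR07}.
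\end{abstract}

\maketitle

\section{Bundles and sections}

This section collects the definitions from \cite{A09} and the few facts of intersection theory that we need.

Tropical cycles, which need not be compact, are the abstract cycles of \cite[section 5]{AR07}. A function on an open subset of a cycle is \emph{rational} if it is continuous and locally integer affine linear on each cell of some finite subdivision. It is \emph{regular invertible} if it is locally integer affine linear in the charts of the cycle.

The intersection product $\varphi\cdot W$ of a rational function with a subcycle is constructed in \cite[sections 3 and 6]{AR07}. It is bilinear, it is computed locally, it vanishes where $\varphi$ is regular invertible, and $\varphi\cdot\psi\cdot W=\psi\cdot\varphi\cdot W$. Let $p:X\times\RR\to X$ be the projection and $z$ the coordinate on $\RR$. The weight formula \cite[definition 3.4]{AR07} gives at once
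\begin{equation}\label{eq-product}
 (\varphi\circ p)\cdot(W\times\RR)=(\varphi\cdot W)\times\RR,
 \qquad \max(z,c)\cdot(W\times\RR)=W\times\{c\}.
\end{equation}

\begin{definition}[Vector bundles]
A \emph{vector bundle} $\pi:F\to X$ of rank $r$ on a cycle $X$ is given by finitely many trivializations $\pi^{-1}(U)\cong U\times\RR^r$ over open sets covering $X$. The fibre coordinates $y_1,\ldots,y_r$ and $y_1',\ldots,y_r'$ of any two of them must be related locally by
\begin{equation}\label{eq-change}
 y_j'=y_{\nu(j)}+\ell_j\qquad(j=1,\ldots,r),
\end{equation}
where $\nu$ is a permutation and the $\ell_j$ are regular invertible functions on the base. An \emph{isomorphism} is a homeomorphism over $X$ that has the local form \eqref{eq-change}. \emph{Direct sums} are formed by concatenating fibre coordinates. A bundle is \emph{indecomposable} if it is not isomorphic to a direct sum of two bundles of positive rank.
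\end{definition}

Formula \eqref{eq-change} is the action of the tropical matrices of \cite{A09}, written out. The trivializations also make $F$ a tropical cycle, but we do not use this.

\begin{definition}[Sections and their cycles]
A section $s$ of $F$ is \emph{rational}, respectively \emph{bounded}, if its coordinates $s_j:=y_j\circ s$ in the given trivializations are so. For a rational section $s$, a subcycle $Y$ of $X$ and $1\le k\le r$, the cycle $s^{(k)}\cdot Y$ is given locally by
$$s^{(k)}\cdot Y=\sum_{j_1<\cdots<j_k}s_{j_1}\cdots s_{j_k}\cdot Y.$$
The right-hand side is invariant under \eqref{eq-change}, so these local cycles glue.
\end{definition}

\begin{definition}[Rational equivalence]\label{def-equiv}
Two subcycles of $X$ are \emph{rationally equivalent} if their difference is $f_*(\varphi\cdot Z)$ for a morphism of cycles $f:Z\to X$ and a bounded rational function $\varphi$ on $Z$. The group of classes is $A_*(X)$.
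\end{definition}

\begin{remark}
This is the relation introduced in \cite{AR08}, called bounded rational equivalence in \cite{AHR14}. It replaced the relation of \cite[section 8]{AR07}, which does not admit the push-forward of classes used in \cite[theorem 2.11]{A09}. Since \cite{A09} does not spell out its choice, we treat the older relation as well, in section \ref{sec-finer}.
\end{remark}

\section{Independence of Chern classes}

In this section we prove \cite[theorem 2.8]{A09}, on which the definition $c_k(F)\cdot[Y]:=[s^{(k)}\cdot Y]$ rests.

\begin{theorem}[Independence of the section]\label{thm-chern}
Let $s,t$ be bounded rational sections of a vector bundle $F$ of rank $r$ on a cycle $X$. For every subcycle $Y$ and $1\le k\le r$ we have
$$[s^{(k)}\cdot Y]=[t^{(k)}\cdot Y]\in A_*(X).$$
\end{theorem}

\begin{proof}
Choose $C>0$ with $|s_j-t_j|<C$ in all trivializations. For each trivializing set $U$ define functions on $U\times\RR$ by
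$$w_j(x,z):=\max\bigl(s_j(x),\,t_j(x)+z\bigr).$$
A change \eqref{eq-change} replaces $w_j$ by $w_{\nu(j)}+\ell_j$. So the $w_j$ are the coordinates of a rational\footnote{Finitely many cells suffice. Take a subdivision adapted to $s$ and $t$. As \eqref{eq-change} only permutes the differences $s_j-t_j$, they form a single unordered list of $r$ affine linear functions on each cell $\tau$. Cut $\tau\times\RR$ along their graphs.} section $w$ of the bundle $F\times\RR$ on $X\times\RR$, and we obtain a cycle
$$Z:=w^{(k)}\cdot(Y\times\RR).$$
For $z<-C$ we have $w_j=s_j$. For $z>C$ we have $w_j=t_j+z$, and $z$ is regular invertible. By \eqref{eq-product}, $Z$ therefore equals $(s^{(k)}\cdot Y)\times\RR$ on the first region and $(t^{(k)}\cdot Y)\times\RR$ on the second.

The function $\varphi:=\max(z,-2C)-\max(z,2C)$ is bounded, and it is regular invertible away from $z=\pm2C$. Using \eqref{eq-product} again, we get
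$$\varphi\cdot Z=(s^{(k)}\cdot Y)\times\{-2C\}-(t^{(k)}\cdot Y)\times\{2C\}.$$
Hence $p_*(\varphi\cdot Z)=s^{(k)}\cdot Y-t^{(k)}\cdot Y$.
\end{proof}

\begin{remark}
The proof in \cite{A09} extends intersection theory to infinite cycles, splits $F$ into line bundles on the universal covering, and then descends functions and divisors to $X$. The descent is delicate because deck transformations permute the summands. None of these steps occurs above. The section $w$ is the tropical form of the classical pencil $s+\lambda t$. The use of $\varphi$ to compare two fibres of a family over $\RR$ is taken from \cite[proposition 3.5]{AHR14}.
\end{remark}

\section{Bundles on an elliptic curve}

In this section we prove the classification \cite[theorem 3.3]{A09}. The elliptic curve considered there is a circle of some lattice length $L$. After choosing an origin and an orientation we write it as $X=\RR/L\ZZ$. The \emph{degree} of a bundle is $\deg(s^{(1)}\cdot X)$ for a bounded rational section $s$.

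\begin{definition}[The bundles $E_\varphi$]
Let $\mathcal A$ be the group of functions $x\mapsto mx+b$ on $\RR$ with $m\in\ZZ$ and $b\in\RR$. For fixed $r\ge1$ and $\varphi\in\mathcal A$, let $E_\varphi$ be the bundle on $X$ obtained from $\RR\times\RR^r$ by the identification
$$(x;\,y_1,\ldots,y_r)\sim(x+L;\,y_2,\ldots,y_r,\,y_1+\varphi(x)).$$
\end{definition}

By induction on the rank, every bundle is a direct sum of indecomposable ones, so it is enough to list these.

\begin{theorem}[Classification]\label{thm-elliptic}
The map $c\mapsto E_{dx+c}$ induces a bijection from the circle $\RR/\gcd(r,d)L\ZZ$ to the set of isomorphism classes of indecomposable bundles of rank $r$ and degree $d$ on $X$.
\end{theorem}

\begin{proof}
Let $F$ be a bundle of rank $r$, and let
$$\widetilde F:=\{(x,v)\in\RR\times F\mid \pi(v)=x\bmod L\}.$$
Call a function on $\widetilde F$ a \emph{coordinate} if, locally over $\RR$, it has the form $y_j+f(x)$ with $f\in\mathcal A$. By \eqref{eq-change} this does not depend on the trivialization. Over a trivializing interval, $j$ and $f$ are determined by the restriction to any subinterval. Hence a coordinate given over an interval continues uniquely, from one trivializing interval to the next, over all of $\RR$. So the coordinates fall into $r$ classes modulo $\mathcal A$, and any system of representatives trivializes $\widetilde F$.

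The shift $(Tu)(x,v):=u(x+L,v)$ permutes these classes. A $T$-stable partition of the classes into two sets is the same as a partition of the local fibre coordinates on $X$ that is respected by all changes \eqref{eq-change}. Thus $F$ is indecomposable if and only if $T$ permutes the classes in a single cycle. This is the case for $E_\varphi$, where $Ty_j=y_{j+1}$ for $j<r$ and $T^ry_1=y_1+\varphi$.

Now let $F$ be indecomposable and let $u$ be any coordinate. Then $u,Tu,\ldots,T^{r-1}u$ represent the classes, and
$$\varphi_u:=T^ru-u$$
lies in $\mathcal A$. In the trivialization $(u,Tu,\ldots,T^{r-1}u)$ the identification $(x,v)\sim(x+L,v)$ is the one defining $E_{\varphi_u}$, so $F\cong E_{\varphi_u}$. Conversely, an isomorphism $F\cong E_\varphi$ pulls $y_1$ back to a coordinate $u$ with $\varphi_u=\varphi$. Therefore
$$F\cong E_\varphi\iff\varphi=\varphi_u\text{ for some coordinate }u.$$
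Fix one coordinate $u$ and write $\varphi_u=dx+c$. The coordinates are precisely the functions $u'=T^iu+mx+b$ with $i,m\in\ZZ$ and $b\in\RR$, and
$$\varphi_{u'}(x)=\varphi_u(x+iL)+mrL=dx+c+(id+mr)L.$$
So $d$ and the class of $c$ modulo $\gcd(r,d)L$ form a complete set of invariants of $F$, and all values occur.

It remains to see that $E_{dx+c}$ has degree $d$. Its rational sections are the maps
$$s:x\mapsto\bigl(f(x),f(x+L),\ldots,f(x+(r-1)L)\bigr),$$
where $f:\RR\to\RR$ is continuous, piecewise linear with integer slopes, and satisfies $f(x+rL)=f(x)+dx+c$. Such an $f$ exists: choose it on $[0,rL]$ with $f(rL)=f(0)+c$ and extend. The section is bounded in the trivializations given by bounded intervals. The degree of $s^{(1)}\cdot X$ is the sum of the jumps of $f'$ on $[x,x+rL]$ for a general $x$. This sum is $f'(x+rL)-f'(x)=d$.
\end{proof}

\begin{remark}
The theorem is the tropical counterpart of \cite[theorem 7]{A57}. The normal form $E_\varphi$ is Allermann's. He reaches it by successive modifications of transition matrices and then solves a system of equations for the isomorphisms. Gross, Ulirsch and Zakharov \cite{GUZ22} recover the classification by describing bundles on metric graphs as push-forwards of line bundles along free covers, and hence as linear equivalence classes of multidivisors. This parallels the classical work \cite{O71}. In their terms, $E_\varphi$ is the push-forward of the line bundle on $\RR/rL\ZZ$ with factor of automorphy $\varphi$ (see \cite[section 7]{GS19} for this notion).

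The proof above needs neither that correspondence nor the Picard group of a circle. The single expression $T^ru-u$ gives both the normal form and its ambiguity. Using $u$ in this way imitates the familiar cyclic vector method for linear difference equations.
\end{remark}

\section{The finer rational equivalence}\label{sec-finer}

In this section $X$ is again an arbitrary cycle. In \cite[section 8]{AR07}, cycles are taken modulo the group $R(X)$ generated by the products $h\cdot W$, where $W$ is a subcycle and $h$ is a bounded rational function on $X$ itself. To obtain theorem \ref{thm-chern} for this relation we use the same pencil, but raise $z$ over one small part of $X$ at a time.

Keep $s,t,C$ as in theorem \ref{thm-chern} and its proof, and fix a subdivision of $X$ on whose cells all $s_j,t_j$ are locally affine linear. We write $\sigma^\circ$ for the relative interior of a cell $\sigma$. A pair $(a,b)$ of $r$-tuples of functions \emph{represents} $(s,t)$ at a point if, near that point, $a$ and $b$ arise from the coordinates of $s$ and $t$ by one and the same change \eqref{eq-change}.

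\begin{lemma}\label{lem-cutoff}
Let $\sigma$ be a cell and let $P\subseteq\sigma^\circ$ be a non-empty finite union of closed rational polyhedra. Then there are a rational function $\rho\ge0$ on $X$ with $\rho|_P=1$, and tuples $a,b$ of bounded rational functions on $X$ that represent $(s,t)$ at every point of $\supp\rho$.
\end{lemma}

\begin{proof}
The chart at $\sigma$ \cite[definition 5.4]{AR07} identifies the open star $S=\bigcup_{\tau\supseteq\sigma}\tau^\circ$ with a subset of some $\RR^n$. Take the coordinates $s_j,t_j$ near a point $q\in\sigma^\circ$. Subtract the same integer affine linear function from $s_j$ and $t_j$ so that $s_j$ vanishes on $\sigma$ near $q$. Extend the results affine linearly along each cell containing $\sigma$. This gives rational functions $a_j,b_j$ on $S$.

We claim that $(a,b)$ represents $(s,t)$ on all of $S$. For $\tau\supseteq\sigma$, a small ball $V\subseteq S$ around a point of $\tau^\circ$ lies in a trivializing set. It meets only cells containing $\tau$, and meets them in convex sets. If $(a,b)$ represents $(s,t)$ at one point of $V\cap\tau^\circ$, then the identities expressing this hold on all of $V$, because both sides are affine linear on each of these convex sets. So the property is locally constant on the connected set $\tau^\circ$. It holds near $q$, and the claim follows.

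Let $\delta$ be the distance to $P$ in the maximum norm. It is piecewise linear, with finitely many pieces and rational slopes. For $\tau\supseteq\sigma$ the chart extends to an affine embedding of $\tau$. The set $\tau\setminus S$ is a finite union of closed polyhedra disjoint from $P$, and hence has positive distance from $P$. Thus, for a large and sufficiently divisible integer $N$, the set $K:=\{x\in S\mid N\delta(x)\le2\}$ is closed in $X$, and
$$\chi:=\max(0,2-N\delta),\qquad \rho:=\max(0,1-N\delta)$$
extend by zero to rational functions on $X$.

Each $a_j$ is bounded on $K$, since it vanishes on $P$ and is affine linear on each cell. So is $b_j$, since $|a_j-b_j|<C$. Choose an integer $M$ exceeding all $|a_j|$ and $|b_j|$ on $K$. Replace each of these functions $f$ by $\max(-M\chi,\min(f,M\chi))$, extended by zero. This is a bounded rational function on $X$, and it equals $f$ near $\supp\rho\subseteq\{\chi\ge1\}$.
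\end{proof}

\begin{theorem}
In the situation of theorem \ref{thm-chern} we have $s^{(k)}\cdot Y-t^{(k)}\cdot Y\in R(X)$.
\end{theorem}

\begin{proof}
We first choose functions $\rho_1,\ldots,\rho_m$ as in lemma \ref{lem-cutoff} whose sum exceeds $\frac12$ on $X$. Treat the cells in order of increasing dimension. If the sum $g$ of the functions chosen so far exceeds $\frac12$ on the boundary of $\sigma$, apply the lemma to $P=\{x\in\sigma\mid g(x)\le\frac12\}$, unless this set is empty. The new sum exceeds $\frac12$ on $\sigma$.

Fix an integer $B\ge4C$. Define bounded rational functions $z_i$ and rational sections $w_i$ of $F$ by
$$z_i:=\min\bigl(C,\,-C+B(\rho_1+\cdots+\rho_i)\bigr),\qquad w_i:=\max(s,t+z_i),$$
the maximum being taken coordinatewise. Then $w_0=s$ and $w_m=t+C$. If $(a,b)$ is the pair belonging to $\rho_i$, then
$$w_i^{(k)}\cdot Y-w_{i-1}^{(k)}\cdot Y
 =\max(a,b+z_i)^{(k)}\cdot Y-\max(a,b+z_{i-1})^{(k)}\cdot Y,$$
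where tuples are read as sections of the trivial bundle. Indeed, near $\supp\rho_i$ the two sides agree term by term. On the complement of $\supp\rho_i$ we have $z_i=z_{i-1}$, and both sides vanish. The right-hand side is a signed sum of products of $Y$ with $k\ge1$ bounded rational functions on $X$, so it lies in $R(X)$. Summing over $i$ proves the theorem.
\end{proof}

\begin{remark}
This is the usual partition of unity argument, carried out with integer slopes. Extensions of rational functions over cells are also used in \cite[section 4]{JRS17}, there to construct sections of line bundles.
\end{remark}

\end{document}
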